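\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\me}{\mathrm{e}}
\newcommand{\nib}[1]{\noindent\textbf{#1}}

\title{Ramsey multiplicity of graphs with pendant trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A connected graph $H$ is a \emph{bonbon} if, for all large $n$, the Tur\'an colouring with $\chi(H)-1$ parts is the unique $2$-edge-colouring of $K_n$ with the fewest monochromatic copies of $H$. Fox and Wigderson conjectured that attaching trees of large total size to $K_k$, $k\ge4$, always gives a bonbon. We prove this, even with $K_k$ replaced by any connected edge-colour-critical graph of chromatic number at least $4$.

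For cliques we also determine asymptotically how many vertices are needed. Whatever the shape of the trees, the threshold is $(1+o(1))\log(1/c(K_k))/\log k=\Theta(k^2/\log k)$, where $c(K_k)$ is the Ramsey multiplicity constant of $K_k$. The previous bound, valid for pendant edges only, was $k^{(10+o(1))k}$, and Fox and Wigderson asked whether it can be made polynomial.
\end{abstract}

\section{Introduction}

Ramsey's theorem guarantees a monochromatic copy of a fixed graph $H$ in every $2$-edge-colouring of a large complete graph. The \emph{Ramsey multiplicity problem} asks how many such copies there must be. Throughout, copies are labelled, and a $2$-edge-colouring of $K_n$ is \emph{extremal} if it has the least possible number of monochromatic copies of $H$. This number, divided by $n^{v(H)}$, tends to a limit $c(H)>0$, the \emph{Ramsey multiplicity constant} of $H$.

Goodman~\cite{Goodman} showed that $c(K_3)=1/4$, which is the value given by a random colouring. Erd\H os~\cite{Erdos} conjectured that random colourings are asymptotically optimal for all cliques, and Burr and Rosta~\cite{BR} conjectured the same for all graphs. These conjectures were refuted by Thomason~\cite{Thomason} and Sidorenko~\cite{Sidorenko} respectively. For bounds on $c(K_k)$, see e.g.~\cite{Conlon,EF}. Fox~\cite{Fox} found graphs with $m$ edges and $c(H)\le 2^{-\Omega(m\log m)}$, and Dragani\'c and Sudakov~\cite{DS} recently proved that this is as small as $c(H)$ can be, up to the constant in the exponent.

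Fox's examples use the \emph{Tur\'an colouring} with $r$ parts. Here $V(K_n)$ is split into $r$ parts whose sizes differ by at most one, edges inside the parts are red, and all other edges are blue. If $H$ is connected, has $t$ vertices and $\chi(H)=k$, then the Tur\'an colouring with $k-1$ parts shows that
\begin{equation}\label{eq-turan}
c(H)\le (k-1)^{1-t}.
\end{equation}
Fox and Wigderson~\cite{FW} call such a graph $H$ a \emph{bonbon} if, for all large $n$, this is the only extremal colouring, up to permuting vertices and colours. Every bonbon gives equality in~\eqref{eq-turan}.

A graph is \emph{edge-colour-critical} if its chromatic number drops when a suitable edge is deleted. Let $F$ be a connected edge-colour-critical graph with $h$ vertices and $\chi(F)=k\ge4$. Fox and Wigderson~\cite[Theorem~1.2]{FW} proved that adding pendant edges at the vertices of $F$ gives a bonbon once the total number of vertices is at least $(1000kh)^{10}h^{10k}$. This was the first determination of $c(H)$ in a case where random colourings are not optimal. Hyde, Lee and Noel~\cite{HLN} proved an off-diagonal version, again for pendant edges.

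A \emph{tree extension} of $F$ is obtained by taking disjoint rooted trees $T_u$, $u\in V(F)$, possibly with no edges, and identifying the root of $T_u$ with $u$. A $t$-vertex tree extension of $K_k$ is called a \emph{$(k,t)$-generalised lollipop}. The usual lollipop, a clique with a pendant path, is one example. The following two problems were raised in~\cite[Section~5.3]{FW}.

\begin{conj}[Fox and Wigderson~\cite{FW}]\label{conj-FW}
If $k\ge4$ and $t$ is sufficiently large in terms of $k$, then every $(k,t)$-generalised lollipop is a bonbon.
\end{conj}

\begin{question}[Fox and Wigderson~\cite{FW}]\label{q-FW}
Do polynomially many (in $k$) pendant edges suffice to turn $K_k$ into a bonbon?
\end{question}

\subsection{Arbitrary pendant trees}

Our first result proves Conjecture~\ref{conj-FW} in a more general form.

\begin{theorem}\label{thm-main}
For every connected edge-colour-critical graph $F$ with $\chi(F)=k\ge4$, there is $t_0$ such that every tree extension $H$ of $F$ with $t\ge t_0$ vertices is a bonbon. In particular, $c(H)=(k-1)^{1-t}$.
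\end{theorem}

As observed in~\cite{FW}, neither criticality nor the condition $k\ge4$ can be dropped, even for pendant edges.

\subsection{The threshold for cliques}

All logarithms are natural. Define
$$t^*(k):=\frac{\log(1/c(K_k))}{\log(k-1)}.$$
The classical bounds $4^{-k^2}\le c(K_k)\le 2^{1-\binom k2}$ (see~\cite{Erdos,FW}) give $t^*(k)=\Theta(k^2/\log k)$. Although the asymptotic value of $t^*(k)$ is not known, we can show that it is the threshold for being a bonbon.

\begin{theorem}\label{thm-threshold}
For every $\ep>0$ there is $k_0$ such that the following holds for every $(k,t)$-generalised lollipop $H$ with $k\ge k_0$.
\begin{enumerate}[(i)]
\item If $t\ge(1+\ep)t^*(k)$, then $H$ is a bonbon.
\item If $t\le t^*(k)$, then $H$ is not a bonbon.
\end{enumerate}
\end{theorem}

This answers Question~\ref{q-FW} affirmatively. It also gives the asymptotics of $\log c(H)$, in terms of $c(K_k)$, for generalised lollipops of every order.

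\begin{corollary}\label{cor}
There is an absolute constant $K$ such that every $(k,t)$-generalised lollipop with $k\ge4$ and $t\ge Kk^2/\log k$ is a bonbon. Moreover, as $k\to\infty$, uniformly over all $t$ and all $(k,t)$-generalised lollipops $H$,
$$c(H)=\min\{c(K_k),(k-1)^{1-t}\}^{1+o(1)}.$$
\end{corollary}

Most of the work goes into the following stability result. Its error terms have to be much smaller than $1/t$, since they will be raised to the power $t$.

\begin{theorem}\label{thm-stab}
Let $H$ be as in Theorem~\ref{thm-main} or Theorem~\ref{thm-threshold}(i), with $t_0$ or $k_0$ sufficiently large, and let $n$ be large. Suppose that a red/blue colouring of $K_n$ has at most $(1+t^{-31})(k-1)^{1-t}n^t$ monochromatic copies of $H$. Then, possibly after swapping the colours, there is a partition of $V(K_n)$ into $k-1$ parts, each of size $n/(k-1)\pm t^{-10}n$, such that at most $t^{-25}n^2$ edges are blue and inside a part, or red and between two parts.
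\end{theorem}

In outline, our argument resembles one of Liu, Pikhurko and Sharifzadeh~\cite{LPS}, who studied edges lying in no monochromatic copy of a fixed graph. They use Ramsey's theorem to give colours to the \emph{vertices} of a reduced graph, and show that in the cases they solve these colours must all agree. Tur\'an's theorem, stability and criticality then lead to an exact result. Here Ramsey's theorem gives almost every vertex a colour in which it is the root of few copies of the attached trees. We show that almost all vertices get the same colour, and that the other colour is nearly $K_k$-free.

When the trees are stars, such a vertex colouring amounts to the classification by degrees used in~\cite{FW}. For deeper trees, a vertex of large degree may be the root of very few copies. We overcome this with a localised form of Sidorenko's inequality for trees (Lemma~\ref{lem-tree}). To reach the sharp threshold, we work in a random sample instead of a reduced graph, and cover the sample by $k-1$ red cliques.

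\medskip
\nib{Organisation of the paper.} Section~\ref{sec-prelim} contains notation and counting tools. We prove Theorem~\ref{thm-stab} in Section~\ref{sec-stab}, and deduce Theorems~\ref{thm-main} and~\ref{thm-threshold} and Corollary~\ref{cor} in Section~\ref{sec-exact}. Section~\ref{sec-concluding} has some final remarks.

\section{Preliminaries}\label{sec-prelim}

Let $V$ be a set of $n$ vertices. For $S\subseteq V$, write $\mu(S):=|S|/n$ and $\int_S f:=\frac1n\sum_{x\in S}f(x)$. For a graph $G$ on $V$, degrees and edge counts are normalised as follows:
$$d_G(x,S):=\mu(N_G(x)\cap S),\quad d_G(x):=d_G(x,V),\quad e_G(S,S'):=\int_S d_G(\cdot,S'),\quad \rho(G):=e_G(V,V).$$
Let $N_G[x]:=N_G(x)\cup\{x\}$. For a graph $J$, let $p_S(J,G)$ be the probability that a uniformly random map $V(J)\to V$ is a homomorphism to $G$ with image inside $S$, and let $p(J,G):=p_V(J,G)$.

Let $H$ be a $t$-vertex tree extension of a connected graph $F$, and put
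$$h:=v(F),\qquad m:=t-h\ge1,\qquad k:=\chi(F),\qquad r:=k-1,\qquad \de:=1/r.$$
Let $T$ be the rooted tree with $m$ edges obtained by identifying the roots of all the trees $T_u$. Define $g_G(x)\ge0$ by letting $g_G(x)^m$ be the probability that a random map $V(T)\to V$ sending the root to $x$ is a homomorphism to $G$. Note that if $d_G(x,S)\ge\theta$ for all $x\in S$, then $g_G\ge\theta$ on $S$.

\begin{lemma}\label{lem-sym}
If $J\supseteq F$ is vertex-transitive, then
$$p(H,G)\ge n^{-v(J)}\sum_{f}\prod_{u\in V(J)}g_G(f(u))^{m/v(J)},$$
where the sum is over all homomorphisms $f:J\to G$. In particular, if $g_G\ge\theta>0$ on $S$, then $p_S(J,G)\le\theta^{-m}p(H,G)$.
\end{lemma}
\begin{proof}
For $u\in V(F)$, let $q_u(x)$ be the probability that a random map of $T_u$ sending the root to $x$ is a homomorphism. For the other vertices of $J$, let $q_u:=1$. Then $\prod_u q_u=g_G^m$. For every automorphism $\pi$ of $J$, we have
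$$p(H,G)\ge n^{-v(J)}\sum_f\prod_u q_{\pi(u)}(f(u)),$$
since the right-hand side is the homomorphism density of a graph containing $H$. If $\pi$ is uniformly random, then each $\pi(u)$ is uniform on $V(J)$. Now average over $\pi$ and apply the AM--GM inequality for each $f$.
\end{proof}

The next lemma uses the branching random walk from the entropy proof of Sidorenko's inequality for trees, see e.g.~\cite[Section~2.1]{CKLL}. Its point is that the root is confined to an arbitrary set $S$, while the bounds do not depend on $T$. Isolated vertices contribute zero to the integrals.

\begin{lemma}\label{lem-tree}
Let $G$ be a graph on $V$, $S\subseteq V$ and $\theta\in(0,1)$. Write $d:=d_G$ and $g:=g_G$. Then
\begin{enumerate}[(i)]
\item $\int_S d\log(g/\theta)\ge\int_V\min\{0,d\log(d/\theta)\}$;
\item $\int_S d\log(g/\theta)\ge(1-\theta)e_G(S,V)-\theta(1-\rho(G))$;
\item if $g\le\theta$ on $S$, then $e_G(S,V)\le\frac{\theta}{1-\theta}(1-\rho(G))$ and $e_G(S,V)\le\theta$.
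\end{enumerate}
\end{lemma}
\begin{proof}
For a non-isolated vertex $x$, generate a homomorphism $f:T\to G$ by sending the root to $x$ and every other vertex $u$ to a uniformly random neighbour of $f(u^-)$, where $u^-$ is the parent of $u$. Each homomorphism $f$ rooted at $x$ has probability $\prod_u(n\,d(f(u^-)))^{-1}$, where $u$ runs over the $m$ non-root vertices. Hence $g(x)^m=\mathbb E\prod_u d(f(u^-))$. By Jensen's inequality,
$$\log g(x)\ge\sum_y\Pi(x,y)\log d(y),\qquad\text{where}\quad \Pi(x,y):=\frac1m\sum_u\mathbb P(f(u^-)=y).$$
The matrix $\Pi$ is an average of powers of the transition matrix of the simple random walk, so $\sum_xd(x)\Pi(x,y)=d(y)$. Thus $w(y):=\sum_{x\in S}d(x)\Pi(x,y)$ satisfies
$$0\le w\le d,\qquad\int_V w=e_G(S,V),\qquad\int_S d\log(g/\theta)\ge\int_V w\log(d/\theta).$$
This gives (i). For (ii), integrate the inequality $w\log(d/\theta)\ge(1-\theta)w-\theta(1-d)$. It is linear in $w$, is trivial for $w=0$, and for $w=d$ is the standard bound $d\log(d/\theta)\ge d-\theta$. Finally, (iii) follows from (ii) and $\rho(G)\ge e_G(S,V)$.
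\end{proof}

We also need a result of Balogh, Bushaw, Collares, Liu, Morris and Sharifzadeh.

\begin{theorem}[{\cite[Theorem~1.2]{BBCLMS}}]\label{thm-super}
Let $N,r,j$ be positive integers. If an $N$-vertex graph $G$ cannot be made $r$-partite by deleting fewer than $j$ edges, then its number of $(r+1)$-cliques is at least
$$\frac{N^{r-1}}{\me^{2r}\,r!}\left(|E(G)|+j-\left(1-\frac1r\right)\frac{N^2}2\right).$$
\end{theorem}

\nib{Conventions:} We treat the following two settings together.
\begin{enumerate}[(A)]
\item $F$ is a fixed graph as in Theorem~\ref{thm-main}, and $m\to\infty$.
\item $\ep\in(0,1/2)$ is fixed, $F=K_k$ with $k\to\infty$, and $m\ge(1+\ep)t^*(k)$, that is, $\de^m\le c(K_k)^{1+\ep}$.
\end{enumerate}
As $k=o(t^*(k))$ and $\ep$ is arbitrary, (B) covers Theorem~\ref{thm-threshold}(i). Asymptotic notation refers to these limits. Constants may depend on $F$ in (A) and on $\ep$ in (B), but never on the trees. In (B) we have $m=\Omega(k^2/\log k)$. So in both settings
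\begin{equation}\label{eq-growth}
h^{2-\zeta}\log t=o(m)\qquad\text{for every fixed }\zeta>0.
\end{equation}
We always take $n$ sufficiently large in terms of $H$, and write $o_n(1)$ for terms that vanish as $n\to\infty$ with $H$ fixed. The red and blue graphs of a colouring of $K_n$ are $R$ and $B$, and $V:=V(K_n)$.

\section{Proof of Theorem~\ref{thm-stab}}\label{sec-stab}

Fix a colouring as in Theorem~\ref{thm-stab}. Let
$$\tau:=t^{-30},\qquad \ga:=\begin{cases}1/3+10^{-3},&\text{if }k=4,\\ 1/4+10^{-3},&\text{if }k\ge5.\end{cases}$$
Then $\ga\ge1.003\,\de$ and
\begin{equation}\label{eq-upper}
p(H,R)+p(H,B)\le(1+\tau)\de^{t-1}\le\de^m.
\end{equation}
By Lemma~\ref{lem-sym}, for $G\in\{R,B\}$ and every vertex-transitive $J\supseteq F$,
\begin{equation}\label{eq-few}
g_G\ge\theta\text{ on }S\quad\Longrightarrow\quad p_S(J,G)\le(\de/\theta)^m.
\end{equation}
On the other hand, the definition of $c(K_h)$ gives, for every $S\subseteq V$,
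\begin{equation}\label{eq-ramsey}
p_S(K_h,R)+p_S(K_h,B)\ge c(K_h)\mu(S)^h-o_n(1).
\end{equation}

\begin{lemma}\label{lem-free}
There is a constant $\ka\in(0,10^{-5}]$ such that the following holds. If $G\in\{R,B\}$ and $g_G\ge\ga$ on $S$, then $p_S(K_k,G)\le\me^{-10\ka m}$, and there is a partition $S=S_1\cup\dots\cup S_r$ with
$$e_G(S,S)+\sum_{i=1}^re_G(S_i,S_i)\le(1-\de)\mu(S)^2+\tau^2.$$
\end{lemma}
\begin{proof}
In (B), the first assertion follows from~\eqref{eq-few} with $J=K_k$. In (A), let $J$ be the complete $k$-partite graph with parts of size $h$. Blowing up the vertices of $K_k$ one at a time and using Jensen's inequality, we get $p_S(K_k,G)^{h^k}\le p_S(J,G)\le1.003^{-m}$, which suffices.

For the second assertion, take a partition with the fewest edges inside the parts. The bound is clear if there are no such edges or if $\mu(S)\le\tau^2$. Otherwise, by Theorem~\ref{thm-super}, the left-hand side exceeds $(1-\de)\mu(S)^2$ by at most $(\me^2/\mu(S))^kp_S(K_k,G)$. This is at most $\tau^2$ by~\eqref{eq-growth}.
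\end{proof}

\subsection{The dominant colour}

We first break the symmetry between red and blue.

\begin{lemma}\label{lem-core}
Possibly after swapping the colours, there is a set $C\subseteq V$ such that $g_B\ge\ga$ on $C$, and $d_R(x,C)\ge\max\{2.03/k,1/5\}$ for every $x\in V\setminus C$.
\end{lemma}
\begin{proof}
If $k\ge5$, name the colours so that $\rho(B)\ge1/2-o(1)$. For $k=4$ we need more.

\begin{claim}
If $k=4$, then we may assume that $\rho(B)\ge0.585$.
\end{claim}
\begin{proof}[Proof of Claim.]
We are in setting (A). For $G\in\{R,B\}$, let $S_G:=\{x:g_G(x)\le\ga\}$. Put
$$a:=\mu(S_R\setminus S_B),\qquad b:=\mu(S_B\setminus S_R),\qquad z:=\mu(S_R\cap S_B),$$
and assume that $a\ge b$. Applying~\eqref{eq-few} with $J=K_h$ and~\eqref{eq-ramsey} to $V\setminus(S_R\cup S_B)$, we see that $a+b+z=1-o(1)$.

We estimate $E:=e_R(S_R,V)+e_B(S_B,V)$ in two ways. Up to $o(1)$ terms, the vertices of $S_R\cap S_B$ contribute $z$, and the pairs between $S_R\setminus S_B$ and $S_B\setminus S_R$ contribute $ab$. By Lemma~\ref{lem-free}, the pairs inside these two sets contribute at least $a^2/3$ and $b^2/3$. So
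$$E+o(1)\ge z+ab+\frac{a^2+b^2}3=\frac{1+ab+z+z^2}3+o(1)\ge\frac{1+b(1-b)}3+o(1).$$
Now let $\theta:=5/8$ and $\psi(s):=\max\{0,s\log(\theta/s)\}$, with $\psi(0):=0$. Lemma~\ref{lem-tree}(i) gives
$$E\log(\theta/\ga)\le\int_V\big(\psi(d_R)+\psi(d_B)\big).$$
We have $\psi\le\theta/\me<0.23$. If $\psi(s)$ and $\psi(1-s)$ are both positive, then their sum is at most $\log(2\theta)<0.23$. Since $d_R+d_B=1-1/n$ and $\log(\theta/\ga)>0.625$, we obtain $E\le0.368+o(1)$.

Hence $b(1-b)\le0.104+o(1)$, and as $b\le1/2$ we have $b\le0.12$. By Lemma~\ref{lem-tree}(iii),
$$1-\rho(B)\le e_R(S_R,V)+b+o(1)\le\frac{\ga}{1-\ga}\rho(B)+0.12+o(1).$$
Thus $\rho(B)\ge0.88(1-\ga)-o(1)\ge0.585$.
\end{proof}

Repeatedly delete a vertex with fewer than $\ga n$ remaining blue neighbours. Let $C$ be the set left at the end, so $g_B\ge\ga$ on $C$, and let $s:=\mu(C)$. If $C=\emptyset$, then by considering the moment when $\lfloor\ga n\rfloor$ vertices remain we get $\rho(B)\le2\ga(1-\ga)+\ga^2+o(1)$. This is less than $0.56$ for $k=4$ and less than $0.44$ for $k\ge5$, a contradiction. So $s\ge\ga$, and Lemma~\ref{lem-free} gives
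\begin{equation}\label{eq-core}
\rho(B)\le(1-\de)s^2+2\ga(1-s)+o(1).
\end{equation}
Every $x\notin C$ has $d_R(x,C)\ge s-\ga$, so it remains to bound $s$.

If $k=4$, the quadratic in~\eqref{eq-core} is convex and is less than $0.583$ at $s=\ga$ and at $s=0.85$. Hence $s>0.85$ and $s-\ga>2.03/4$. If $k\ge5$, then~\eqref{eq-core} gives $(1-\de)s\ge0.502-(0.002+o(1))/s\ge0.494$. Therefore
$$s-\ga\ge0.243+\frac{0.494}{k-2}\ge\max\left\{\frac{2.03}k,\frac15\right\},$$
as required.
\end{proof}

For the rest of this section, fix this set $C$, and let $d$, $e$, $g$ and $N[\cdot]$ without subscripts refer to the red graph. Define
$$L:=\{x\in C:g(x)\le\me^{\ka}\de\}\qquad\text{and}\qquad P:=V\setminus L.$$

\subsection{Vertices outside $L$}

An \emph{$M$-sample} $X$ consists of $M$ independent uniformly random vertices of $V$. We write $\nu$ for the uniform probability measure on $X$.

\begin{lemma}\label{lem-sample}
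Let $t^{200}\le M\le\me^{4\ka m/k}$, and fix $S\subseteq V$, $f:V\to[-1,1]$ and $\lambda>1$. An $M$-sample $X$ has the following properties with probability $1-o(\tau)$.
\begin{enumerate}[(S1)]
\item Its vertices are distinct, and $X\cap C$ contains no blue $K_k$.
\item $|\int_Xf\,\mathrm d\nu-\int_Vf|\le\tau^2$.
\item $\nu(N[x]\cap S)\le d(x,S)+\tau^2$ for all $x\in X$.
\item If $F=K_k$ and $M\le\lambda^{m/(2k)}$, then $\{x\in X:g(x)\ge\lambda\de\}$ contains no red $K_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem-free}, (S1) fails with probability at most $M^k\me^{-10\ka m}+o_n(1)$. By Hoeffding's inequality, (S2) and (S3) fail with probability at most $M\me^{-\Omega(\tau^4M)}$; for (S3), condition on each sample point in turn. By~\eqref{eq-few}, (S4) fails with probability at most $M^k\lambda^{-m}\le M^{-k}$.
\end{proof}

We will use these properties for a bounded number of sets and functions at a time. We also need a simple exchange argument.

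\begin{lemma}\label{lem-exchange}
Let $j\ge1$ be an integer. Suppose that $U\subseteq V$ contains no blue $K_k$, and that $I\subseteq U$ is a blue clique such that every blue clique in $U$ has at most $|I|+j$ vertices. If $S\subseteq U$ contains no red $K_k$, then at most $k^{4j}$ vertices of $S$ have at most $j$ red neighbours in $I$.
\end{lemma}
\begin{proof}
Group such vertices of $S\setminus I$ by their red neighbourhood $I'\subseteq I$. There are at most $k^j$ groups. No group contains a blue $K_{2j+1}$, as this could replace $I'$ in $I$. By the Erd\H os--Szekeres bound~\cite{ES}, each group has fewer than $\binom{k-1+2j}{2j}\le k^{2j}$ vertices. Including $I$, the total is at most $k^{3j}+k\le k^{4j}$.
\end{proof}

\begin{lemma}\label{lem-outside}
All but at most $\tau n$ vertices $x\in P$ satisfy $d(x,L)\ge2.02/k$.
\end{lemma}
\begin{proof}
In setting (A), apply~\eqref{eq-few} with $J=K_h$ and~\eqref{eq-ramsey} to $C\setminus L$. This gives $\mu(C\setminus L)\le\me^{-\Omega(m)}\le\tau$. Every $x\notin C$ has $d(x,L)\ge2.03/k-\tau\ge2.02/k$, so we are done.

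Now consider setting (B), and let $\zeta:=\ep/10$. We improve our bound on $g$ in stages.

\begin{claim}\label{cl-first}
Both $\mu(V\setminus C)$ and $\rho(R)$ are $O(k^{-4\zeta})$.
\end{claim}
\begin{proof}[Proof of Claim.]
Let $S:=\{x\in C:g(x)>k^{-4\zeta}\}$. By~\eqref{eq-few} and~\eqref{eq-ramsey},
$$c(K_k)\mu(S)^k\le(\de k^{4\zeta})^m+(\de/\ga)^m+o_n(1)\le\de^{(1-\ep/2)m}\le c(K_k)^{1+\ep/4}.$$
Hence $\mu(S)\le\me^{-\Omega(k)}$. Lemma~\ref{lem-tree}(iii), applied to $C\setminus S$, now gives $e(C,V)\le2k^{-4\zeta}$. By Lemma~\ref{lem-core}, $\mu(V\setminus C)\le5e(C,V)$. Finally, $\rho(R)\le e(C,V)+\mu(V\setminus C)$.
\end{proof}

Let $\lambda:=1+k^{-\zeta/2}$ and $L_1:=\{x\in C:g(x)\le\lambda\de\}\subseteq L$.

\begin{claim}\label{cl-second}
$\mu(L_1)=1-O(k^{-\zeta})$.
\end{claim}
\begin{proof}[Proof of Claim.]
Let $D:=\{x\in C:d(x)\le k^{-2\zeta}\}$. By Claim~\ref{cl-first}, $\mu(D)=1-O(k^{-2\zeta})$. Let $j:=\lfloor k^{1-\zeta}\rfloor$ and $M:=\lfloor\lambda^{m/(2k)}\rfloor$. Since $\log M=\Theta(m/k^{1+\zeta/2})$, it follows from~\eqref{eq-growth} that Lemma~\ref{lem-sample} applies and that $k^{4j}\le\tau M$.

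Take an $M$-sample $X$ satisfying (S1)--(S4), with $S=V$ and $f$ the indicator of $D\setminus L_1$. Let $I$ be a largest blue clique in $X\cap D$, so $|I|<k$. By (S3), the vertices of $I$ send at most $2k^{1-2\zeta}M$ red edges to $X$. So at most $2k^{-\zeta}M$ vertices of $X$ have more than $j$ red neighbours in $I$. By (S4) and Lemma~\ref{lem-exchange} with $U=X\cap D$, at most $\tau M$ other vertices lie in $X\cap(D\setminus L_1)$. Thus (S2) gives $\mu(D\setminus L_1)=O(k^{-\zeta})$.
\end{proof}

Suppose for a contradiction that $P_0:=\{x\in P:d(x,L)<2.02/k\}$ has $\mu(P_0)>\tau$. By Lemma~\ref{lem-core} and Claim~\ref{cl-second}, vertices outside $C$ have $d(x,L)\ge1/5-o(1)$. Hence $P_0\subseteq C$, and so $g>\me^\ka\de$ on $P_0$. Let
$$L_2:=\{x\in L_1:d(x,P_0)\le k^{-1/2}\mu(P_0)\}.$$
As $e(L_1,P_0)\le3\mu(P_0)/k$, we have $\mu(L_1\setminus L_2)\le3k^{-1/2}$, so $\mu(L_2)=1-O(k^{-\zeta})$. Also $e(L_2,V)\le\lambda\de$ by Lemma~\ref{lem-tree}(iii).

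This time let $j:=\lfloor k^{1-\zeta/4}\rfloor$ and $M:=\lfloor\me^{\ka m/(2k)}\rfloor$. Take an $M$-sample $X$ satisfying (S1), (S2) for $\mathbf 1_{L_2}$, $d\mathbf 1_{L_2}$ and $\mathbf 1_{P_0}$, (S3) for $V$ and $P_0$, and (S4) with $\me^\ka$ in place of $\lambda$. By Tur\'an's theorem, $X\cap L_2$ contains a blue clique $I$ with
$$|I|\ge\frac{|X\cap L_2|^2}{\sum_{x\in X\cap L_2}|N[x]\cap X|}\ge\frac{1-O(k^{-\zeta})}{\lambda\de+2\tau^2}\ge r-j.$$
By (S3), there are at most $2k^{1/2}\mu(P_0)M$ red edges between $I$ and $X\cap P_0$. So at least half of the vertices of $X\cap P_0$, and hence at least $\tau M/3$ of them, have at most $j$ red neighbours in $I$. But $\tau M/3>k^{4j}$ by~\eqref{eq-growth}. This contradicts Lemma~\ref{lem-exchange} with $U=X\cap C$ and $S=X\cap P_0$.
\end{proof}

\subsection{Covering by red cliques}

The following lemma combines the Caro--Wei random ordering argument with Fajtlowicz's use~\cite{Fajtlowicz} of private neighbours of a maximum independent set. It is important that the constants do not depend on $r$.

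\begin{lemma}\label{lem-cover}
Let $\nu$ be the uniform probability measure on a finite set $X$, and let $G$ be a graph on $U\subseteq X$ with independence number at most $r$. Let $a:U\to(0,\infty)$ satisfy $\nu(N_G[x])\le a(x)/r$ for all $x\in U$. Suppose that $\nu(U)\ge1-\eta$ and $\int_Ua\,\mathrm d\nu\le1+\eta$. Then $G$ has disjoint, possibly empty, cliques $Q_1,\dots,Q_r$ whose union $Q$ satisfies
$$\int_{U\setminus Q}a\,\mathrm d\nu\le200\eta\qquad\text{and}\qquad\int_Qa(1-\log a)\,\mathrm d\nu\ge1-200\eta.$$
\end{lemma}
\begin{proof}
All integrals in this proof are with respect to $\nu$. Order $U$ at random and select each $x$ that comes first in $N_G[x]$. This shows that, for any $Y\subseteq U$ and weights $w\ge0$, some independent subset of $Y$ has total weight at least $\sum_{x\in Y}w(x)/|N_G[x]|\ge r\int_Yw/a$. Taking $Y=U$ and $w=1$, we get $\int_U1/a\le1$. Therefore
\begin{equation}\label{eq-var}
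\int_U\frac{(a-1)^2}a=\int_U\Big(a-2+\frac1a\Big)\le3\eta.
\end{equation}
Let $Y:=\{x\in U:a(x)<2\}$. On $U\setminus Y$ we have $a\le4(a-1)^2/a$. So $\int_{U\setminus Y}a\le12\eta$ and $\nu(Y)\ge1-7\eta$.

Give $x\in Y$ the weight $w(x):=4-a(x)\in(2,4)$, and let $I\subseteq Y$ be an independent set of maximum weight. As $1/a\ge2-a$, its weight is at least $r\int_Y(7-4a)\ge r(3-53\eta)$. Since $|I|\le r$, it follows that $\sum_{v\in I}a(v)\le r(1+53\eta)$.

For $v\in I$, let $Q_v:=\{x\in Y:N_G[x]\cap I=\{v\}\}$, and let $Q$ be the union of these sets. Each $Q_v$ is a clique, because replacing $v$ by two non-adjacent vertices of $Q_v$ would increase the weight of $I$. Also, $N_G[x]$ meets $I$ for every $x\in Y$. Hence
$$\nu(Y)+\nu(Y\setminus Q)\le\sum_{v\in I}\nu(N_G[v])\le1+53\eta.$$
So $\nu(Y\setminus Q)\le60\eta$ and $\nu(Q)\ge1-67\eta$. This gives $\int_{U\setminus Q}a\le132\eta$. Finally, on $Q$ we have $a(1-\log a)\ge1-(a-1)^2\ge1-2(a-1)^2/a$, and~\eqref{eq-var} gives $\int_Qa(1-\log a)\ge1-73\eta$.
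\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-stab}]
Let $\xi:=r\,e(L,L)-\mu(L)^2$. Since $L\subseteq C$, Lemma~\ref{lem-free} gives a partition $L=V_1\cup\dots\cup V_r$ with
\begin{equation}\label{eq-inside}
\sum_{i=1}^re_B(V_i,V_i)\le\de\xi+2\tau^2.
\end{equation}
In particular, $\xi\ge-\tau$. Our aim is to show that
$$\eta:=\max\{\xi,0\}+k\,e(L,P)+\tau$$
is $O(\tau)$. By Lemma~\ref{lem-outside}, $\mu(P)\le k\,e(L,P)/2.02+\tau\le\eta$. Also $r\,e(L,V)\le1+\eta$.

For $x\in L$, let $y(x):=\max\{\log(g(x)/\de),-1\}\in[-1,\ka]$. Apply Lemma~\ref{lem-tree}(ii) with $\theta=\de$, and use $\rho(R)\ge e(L,L)+2e(L,P)$. We obtain
\begin{align}
r\int_Ld\cdot y&\ge(r-1)e(L,V)-1+\rho(R)\ \ge\ r\,e(L,L)+k\,e(L,P)-1\nonumber\\
&\ge\xi+k\,e(L,P)-2\mu(P)\ \ge\ \frac{\eta}{101}-O(\tau).\label{eq-gain}
\end{align}

Let $X$ be an $M$-sample with $M:=\lfloor\me^{4\ka m/k}\rfloor$. Put $U:=X\cap L$ and $a(x):=r(d(x)+\tau^2)$. By Lemma~\ref{lem-sample}, with probability $1-o(\tau)$ the graph $R[U]$ satisfies the assumptions of Lemma~\ref{lem-cover} with $2\eta$ in place of $\eta$ and, by~\eqref{eq-gain},
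\begin{equation}\label{eq-gain2}
\int_Uay\,\mathrm d\nu\ge\frac\eta{101}-O(\tau).
\end{equation}
Let $\varphi:=(g/\de)^{m/h}$ and $Z:=M^{-h}\sum\varphi(x_1)\cdots\varphi(x_h)$, where the sum is over the ordered $h$-tuples of sample points that form a red $K_h$. By Lemma~\ref{lem-sym} and~\eqref{eq-upper}, $\mathbb EZ\le\de^{-m}p(H,R)\le(1+\tau)\de^{h-1}$. By Markov's inequality, $Z\le(1+3\tau)\de^{h-1}$ with probability at least $\tau$. So we can fix a sample with all these properties. Let $Q_1,\dots,Q_r$ and $Q$ be given by Lemma~\ref{lem-cover}.

On $L$ we have $\varphi\le\me^{\ka m/h}\le\tau^2M/h$. Write $s_+:=\max\{s,0\}$. Choosing $h$ distinct vertices of $Q_i$ one by one, and then using convexity, we get
$$Z\ge\sum_{i=1}^r\Big(\int_{Q_i}\varphi\,\mathrm d\nu-\tau^2\Big)_+^h\ge\de^{h-1}\Big(\int_Q\varphi\,\mathrm d\nu-r\tau^2\Big)_+^h.$$
Thus $\int_Q\varphi\,\mathrm d\nu\le1+O(\tau)$. Note that $\me^{my/h}\le\varphi+\me^{-m/h}\le\varphi+\tau$, and that $\me^s\ge a(s+1-\log a)$ for all real $s$. Together with Lemma~\ref{lem-cover}, \eqref{eq-gain2} and $y\le\ka$, this gives
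\begin{align*}
1+O(\tau)\ \ge\ \int_Q\me^{my/h}\,\mathrm d\nu&\ge\frac mh\int_Qay\,\mathrm d\nu+1-400\eta\\
&\ge\frac mh\Big(\frac\eta{101}-400\ka\eta-O(\tau)\Big)+1-400\eta.
\end{align*}
Since $400\ka\le1/250$ and $m/h\to\infty$, we conclude that $\eta=O(\tau)$.

It follows that $\mu(P)=O(\tau)$ and $\rho(R)\le e(L,V)+\mu(P)\le\de+O(\tau)$. Add $P$ to $V_1$. By~\eqref{eq-inside}, we still have $\sum_ie_B(V_i,V_i)=O(\tau)$, and so
$$\de+O(\tau)\ge\rho(R)\ge\de+\sum_i(\mu(V_i)-\de)^2+\sum_{i\ne j}e(V_i,V_j)-O(\tau).$$
Both sums are therefore $O(\tau)$. As $\tau=t^{-30}$, this partition is as required.
\end{proof}

\section{Proofs of Theorems~\ref{thm-main} and~\ref{thm-threshold}}\label{sec-exact}

We now pass from the approximate structure to the exact one. As in~\cite{FW,HLN}, we use vertex cloning and the critical edge.

\begin{proof}[Proof of Theorems~\ref{thm-main} and~\ref{thm-threshold}(i)]
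Take an extremal colouring of $K_n$. By~\eqref{eq-turan}, Theorem~\ref{thm-stab} applies and gives parts $V_1,\dots,V_r$. Let $\sigma:=t^{-10}$. Call an edge \emph{wrong} if it is blue and inside a part, or red and between two parts. Let $W_i$ be the set of vertices of $V_i$ that lie in at most $\sigma n$ wrong edges, and let $W:=\bigcup_iW_i$. Then $\mu(W)\ge1-\sigma$ and $|\mu(W_i)-\de|\le2\sigma$.

\begin{claim}\label{cl-clone}
Every vertex lies in at most $(1+o(1))\,t(\de n)^{t-1}$ monochromatic copies of $H$.
\end{claim}
\begin{proof}[Proof of Claim.]
By averaging, this holds for a vertex $u$ lying in the fewest copies. Given $v\ne u$, recolour each edge $vx$, $x\ne u$, with the colour of $ux$. At most $t^2n^{t-2}$ copies contain both $u$ and $v$. As the total number of copies cannot decrease, $v$ originally lay in at most $t^2n^{t-2}$ more copies than $u$.
\end{proof}

\begin{claim}\label{cl-degree}
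Every vertex $v$ has $d_R(v)\le1.1\de$.
\end{claim}
\begin{proof}[Proof of Claim.]
Otherwise $d_R(v,W)\ge1.09\de$. Fix $u\in V(H)\setminus V(F)$. All edges at $u$ are bridges, so each component of $H-u$ contains exactly one neighbour of $u$. Map $u$ to $v$, and embed the components in turn. In each of them, map the neighbour of $u$ to an unused red neighbour of $v$ in $W$, say in $W_i$. There are at least $1.08\de n$ choices. Then map the other vertices of the component into the same set $W_i$, avoiding used vertices and wrong edges. There are at least $(\de-2t\sigma)n$ choices for each.

Since $(1-2t\sigma/\de)^t=1-o(1)$, this gives at least $(1.08-o(1))(\de n)^{t-1}$ red copies with $u$ mapped to $v$. Summing over the $m=(1-o(1))t$ choices of $u$, we contradict Claim~\ref{cl-clone}.
\end{proof}

As $\de\le1/3$, every vertex has more than $0.63n$ blue neighbours. Hence every blue copy of $F$ extends to at least $(0.6n)^m\ge(1.8\de n)^m$ blue copies of $H$. By criticality, there is a partition $V(F)=F_1\cup\dots\cup F_r$ such that the only edge of $F$ inside a class is an edge $u_1u_2$ in $F_1$.

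\begin{claim}\label{cl-part}
For every vertex $v$ there is $i$ with $d_B(v,W_i)<\de/10$.
\end{claim}
\begin{proof}[Proof of Claim.]
Suppose not. Map $u_1$ to $v$, and map the other vertices of each $F_i$ to blue neighbours of $v$ in $W_i$, avoiding wrong edges among them. There are at least $\de n/20$ choices at each step, and we obtain a blue copy of $F$. So $v$ lies in at least $20^{-h}1.8^m(\de n)^{t-1}$ blue copies of $H$. Since $h=o(m)$, this contradicts Claim~\ref{cl-clone}.
\end{proof}

Assign each vertex to an index given by Claim~\ref{cl-part}, obtaining a partition $V=U_1\cup\dots\cup U_r$. If $v\in U_i$, then $d_R(v,W_i)\ge0.89\de$, so $d_R(v,V\setminus W_i)\le0.21\de$ by Claim~\ref{cl-degree}.

\begin{claim}\label{cl-clique}
Each $U_i$ is a red clique.
\end{claim}
\begin{proof}[Proof of Claim.]
Suppose that $vv'$ is a blue edge inside $U_1$, say. For $i\ge2$, the vertices $v$ and $v'$ have at least $\de n/2$ common blue neighbours in $W_i$. Map $u_1,u_2$ to $v,v'$. Then map the rest of $F_1$ into $W_1$, and each other $F_i$ to these common neighbours in $W_i$, avoiding wrong edges among the new vertices. There are at least $\de n/3$ choices at each step. So the edge $vv'$ lies in at least $3^{-h}1.8^m(\de n)^{t-2}$ blue copies of $H$.

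Recolour $vv'$ red. As $H$ is connected, Claim~\ref{cl-degree} shows that this creates at most $t^2(1.2\de n)^{t-2}$ red copies. Since $t^2\,1.2^{t}<3^{-h}1.8^m$, the colouring was not extremal, a contradiction.
\end{proof}

By Claim~\ref{cl-clique}, there are $t!\sum_i\binom{|U_i|}t$ red copies of $H$ inside the sets $U_i$. By convexity, this is at least the number of monochromatic copies in the Tur\'an colouring. As $n\ge rt$, equality holds only if the sizes $|U_i|$ differ by at most one. So the partition is balanced and there are no other monochromatic copies. A red edge between two of the sets $U_i$ would give another copy, by serving as a pendant edge of $H$. Thus all such edges are blue, and we have the Tur\'an colouring.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-threshold}(ii)]
Every monochromatic copy of $H$ contains a monochromatic $K_k$. So, if $t\le t^*(k)$, then $c(H)\le c(K_k)=(k-1)^{-t^*(k)}<(k-1)^{1-t}$.
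\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The first statement follows from Theorem~\ref{thm-threshold}(i) with $\ep=1$ when $k\ge k_0$, and from Theorem~\ref{thm-main} for the finitely many other $k$. For the second, we have seen that $c(H)\le\min\{c(K_k),(k-1)^{1-t}\}$. Fix $\ep>0$, let $k$ be large and put $t':=\lceil(1+\ep)t^*(k)\rceil$. If $t\ge t'$, then $c(H)=(k-1)^{1-t}$. Otherwise add leaves to $H$ to get a $(k,t')$-generalised lollipop $H'$. Then $c(H)\ge c(H')=(k-1)^{1-t'}\ge c(K_k)^{1+\ep}$.
\end{proof}

\section{Concluding remarks}\label{sec-concluding}

\begin{itemize}
\item By Theorem~\ref{thm-threshold}, the shape of the trees does not affect the threshold to first order. It would be interesting to find the width of the window in which some $(k,t)$-generalised lollipops are bonbons and others are not.

\item We have not tried to optimise $t_0$ in Theorem~\ref{thm-main}. For general $F$, the passage from copies of $F$ to copies of $K_k$ in Lemma~\ref{lem-free} costs a factor $h^k$. Can $t_0$ be bounded by a polynomial in $v(F)$ whose degree does not depend on $\chi(F)$?

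\item We have only considered two colours. Lemmas~\ref{lem-sym} and~\ref{lem-tree} concern a single graph and so apply to any number of colours, but the rest of the argument uses that the red and blue graphs are complementary.
\end{itemize}

\end{document}
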